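\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\llim}{\varliminf}
\newcommand{\ulim}{\varlimsup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Effective hyperbolicity and SRB measures]
{Effective hyperbolicity and SRB measures: a short proof}
\author{Claude}
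\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Climenhaga, Dolgopyat, and Pesin that a
$C^{1+\alpha}$ diffeomorphism has an SRB measure if its effectively hyperbolic
points have positive volume.  Measuring contraction modulo the tangent plane of
an iterated disc removes the cones from the problem, and a scalar recursion then
replaces the Hadamard--Perron theorem on which the original proof rests.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Attractors and SRB measures}\label{sec:srb}

Throughout, $M$ is a compact smooth Riemannian manifold of dimension $d$, and $f$
is a $C^{1+\alpha}$ diffeomorphism of $M$ with $0<\alpha\leq 1$.  We fix an open
set $U$ satisfying $\overline{f(U)}\subset U$, possibly $M$ itself, and denote its
\emph{topological attractor} by $\Lambda=\bigcap_{n\geq0}f^n(U)$.

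Following Pesin and Sinai \cite{PS82}, one can look for an SRB measure on
$\Lambda$ by averaging the images of the volume on a disc.  Alves, Bonatti, and
Viana did this for maps with a dominated splitting \cite{BV00,ABV00}.
Climenhaga, Dolgopyat, and Pesin \cite{CDP16} removed the need for domination, and
it is their theorem that we reprove.

The only results of smooth ergodic theory that we use are the two needed to define
an SRB measure; see \cite{Rue79,BP07}.  Let $\mu$ be a finite invariant measure.
By Oseledets' theorem, the singular values of $Df^{-k}(x)$ have exponential growth
rates as $k\to\infty$ for $\mu$-a.e.\ $x$.  The negatives of these rates are the
Lyapunov exponents of $x$, and they are constant along orbits.  Next, $M$ is
partitioned into the \emph{unstable sets}
\[
W^u(x)=\Big\{y\in M \;\Big|\; \ulim_{k\to\infty}\tfrac1k\log \dist(f^{-k}x,f^{-k}y)<0\Big\}.
\]
By Pesin's unstable manifold theorem, for $\mu$-a.e.\ $x$ the set $W^u(x)$ is an
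injectively immersed $C^1$ copy of a Euclidean space, whose dimension is the number
of positive exponents, counted with multiplicity.  A \emph{local unstable manifold}
is a disc of that dimension in $W^u(x)$.

\begin{definition}\label{def:SRB}
An invariant probability measure is an \emph{SRB measure} if its Lyapunov exponents
are non-zero almost everywhere and if, for every measurable partition of a set of
positive measure into local unstable manifolds, almost all conditional measures are
absolutely continuous with respect to leaf volume.\footnote{The definition in
\cite{CDP16} asks this only of the partitions that come from Pesin's regular sets.}
\end{definition}

\subsection{Effective hyperbolicity}

The notions in this subsection are those of \cite{CP16,CDP16}.  A \emph{cone} about
a non-zero subspace consists of $0$ and all vectors whose angle with that subspace
is less than a given positive number.  We work under the following hypothesis.
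\begin{enumerate}[label=\textup{\textbf{(H)}}]
\item\label{H} At the points of a forward-invariant set $A\subset U$ we are given
splittings $T_xM=E^s(x)\oplus E^u(x)$, of constant dimensions $d_s$ and $d_u$, and
cones $K^s(x)$, $K^u(x)$ about $E^s(x)$, $E^u(x)$.  These depend measurably on $x$
and satisfy\footnote{In \cite{CDP16} the inclusions are strict and $A$ has positive
volume.  We do not need to assume this.}
\[
Df(K^u(x))\subset K^u(fx)\ \text{ on } A,\qquad
Df^{-1}(K^s(fx))\subset K^s(x)\ \text{ on } f(A).
\]
\end{enumerate}
For $x\in A$, let $\lambda^u(x)$ be the infimum of $\log\|Df(v)\|$ over unit vectors
in $K^u(x)$, and $\lambda^s(x)$ its supremum over unit vectors in $K^s(x)$.  Writing
$t^+=\max(t,0)$, put
\[
\Delta=\tfrac1\alpha(\lambda^s-\lambda^u)^+,\qquad
\lambda=\min(\lambda^u-\Delta,\,-\lambda^s).
\]
The function $\Delta$ is called the \emph{defect from domination}.  Let $\theta(x)$
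be the infimum of the angles between non-zero vectors of $K^u(x)$ and of $K^s(x)$.
The set $S$ of \emph{effectively hyperbolic} points consists of those $x\in A$ for
which
\begin{enumerate}[label=\textup{\textbf{(EH\arabic*)}},leftmargin=*]
\item\label{EH1} $\llim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\lambda(f^jx)>0$, and
\item\label{EH2} $\lim_{\bar\theta\to0}\ulim_{n\to\infty}
\frac1n\#\{0\leq j<n\mid\theta(f^jx)<\bar\theta\}=0$.
\end{enumerate}

\subsection{Main results}

We prove both main theorems of \cite{CDP16}.  The Riemannian volume on a submanifold
$W$ is denoted by $m_W$.

\begin{thma}\label{thm:A}
If \ref{H} holds and $S$ has positive volume, then $\Lambda$ supports an SRB measure
for $f$.
\end{thma}

\begin{thma}\label{thm:B}
Suppose that \ref{H} holds, and let $W\subset U$ be an embedded $C^1$ submanifold of
dimension $d_u$.  If the points $x\in S\cap W$ with $T_xW\subset K^u(x)$ have
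positive $m_W$-measure, then $\Lambda$ supports an SRB measure for $f$.
\end{thma}

Both follow from Theorem \ref{thm:C}, a criterion that involves the Birkhoff averages
of one continuous function and mentions neither cones nor angles.\footnote{The
examples in \cite{CDP16} are handled there by a variant of Theorem \ref{thm:B} with a
weaker form of \ref{EH1}.  We do not discuss the examples or that variant.}

\subsection{Related results}

The proof in \cite{CDP16} takes from \cite{CP16} a Hadamard--Perron theorem for
effectively hyperbolic orbits, along with an estimate on how often it applies.  It
then proves a covering lemma of Besicovitch type, a compactness theorem for standard
pairs that carry a definite proportion of hyperbolic points, and a generalized
Lebesgue decomposition.  We need none of these.  We do keep the general plan of
\cite{PS82,ABV00,CDP16}, Alves' hyperbolic times \cite{Alv00}, and Pliss' way of
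counting them \cite{Pli72}.  From \cite{CDP16} we also take the ideas of passing to
the limit in a space of discs and of recognizing SRB measures by their null sets.
Our recursion for tangent planes is a relative of the H\"older curvature estimate in
\cite{ABV00}, and the insight that $\Delta$ pays for the growth of curvature belongs
to \cite{CP16}.

Other constructions without domination have different hypotheses.  Mi, Cao, and Yang
\cite{MCY15} and Bai, Lin, and Tian \cite{BLT26} assume a continuous invariant
splitting.  The latter authors argue through the entropy formula; like us, they
average the minimum of an expansion rate and a contraction rate of an iterate.
Ben Ovadia \cite{BO21} uses symbolic dynamics to characterize existence by a
condition on an unstable leaf.  For smoother maps there are methods based on Yomdin
theory \cite{Bur24,BCS23,BOB25}, and lifting the dynamics to tangent directions is
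standard there.  Measuring contraction in the normal bundle is familiar from the
theory of invariant manifolds \cite{Fen71}.  For a recent application of the
construction in \cite{CDP16}, see \cite{COSY26}.

After an outline in \S\ref{sec:overview}, the argument is given in \S\ref{sec:proof}.
Four statements made along the way are proved in \S\ref{sec:technical}.

\section{Overview of proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:overview}

Near a uniformly hyperbolic attractor, the images of a disc $W$ tangent to the
unstable cones are made up of nearly flat discs of a fixed size, which shrink under
backward iteration and on which the image of $m_W$ has bounded distortion.  Limits of
such discs lie in unstable manifolds, so limits of the averaged measures are SRB
measures.  Under \ref{H} this reasoning meets two difficulties.
\begin{enumerate}
\item The cones are only measurable, so an estimate along one orbit says nothing about
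its neighbors.
\item The cones may be close together and domination may fail, so the images of $W$
may bend sharply.
\end{enumerate}

We deal with both by replacing $K^s(x)$ with the quotient $T_xM/E$, where $E$ is the
tangent plane of the current image of $W$.  The least expansion $e^a$ on $E$ and the
greatest expansion $e^b$ on $T_xM/E$ are continuous in $(x,E)$, which settles the first
difficulty.  Comparing the quotient with the stable cone costs one angle per orbit
segment, however long the segment is.  So for a high iterate of $f$, condition
\ref{EH1} holds with $a,b$ in place of $\lambda^u,\lambda^s$.  This is the only use of
\ref{EH2}.

As for bending, if two nearby orbits are at distance at most $\ell_k$ at time $k$, then
the gaps $\omega_k$ between their tangent planes obey
\[
\omega_{k+1}\leq e^{b-a+\eps}\omega_k+C\ell_{k+1}^\alpha .
\]
At a hyperbolic time the solution is bounded by a geometric series.  This one estimate
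gives flatness, bounded distortion, and hyperbolicity at \emph{every} point of a disc of
fixed size.  We take all the discs to be graphs over the same ball, so that any two are
disjoint or equal and no covering lemma is required.

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\subsection{Reduction to a continuous condition}

First, Theorem \ref{thm:B} implies Theorem \ref{thm:A}.  Cover $U$ by countably many
charts contained in $U$, and in each chart consider the foliations by parallel
$d_u$-planes of rational direction.  At every $x\in S$, one of these countably many
foliations has its tangent plane in $K^u(x)$.  A single foliation therefore does so on
a subset of $S$ of positive volume, and by Fubini's theorem one of its leaves satisfies
the hypothesis of Theorem \ref{thm:B}.

Fix a smooth embedding $M\subset\RR^{2d+1}$, which need not be isometric.  The functions
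$\lambda^{u},\lambda^s,\lambda,\theta$ keep their meaning, but all other lengths and
volumes are now Euclidean unless we say otherwise.  This affects neither null sets nor
Definition \ref{def:SRB}.

Let $\GGG$ be the compact space of pairs $(x,E)$, where $E\subset T_xM$ is a subspace of
dimension $d_u$.  Writing $P_E$ for orthogonal projection onto $E$, we measure the gap
between two such subspaces by
\[
\omega(E,F)=\|P_E-P_F\|=\max\{\dist(v,E)\mid v\in F,\ |v|=1\},
\]
and give $\GGG$ the metric $d_\GGG((x,E),(y,F))=|x-y|+\omega(E,F)$.  A $C^{1+\alpha}$
diffeomorphism $g$ of $M$ determines two continuous functions on $\GGG$:
\[
a(x,E)=\log\min_{v\in E\setminus\{0\}}\frac{|Dg(v)|}{|v|},\qquad
b(x,E)=\log\max_{v\in T_xM\setminus E}\frac{\dist(Dg(v),Dg(E))}{\dist(v,E)}.
\]
Observe that $\lambda=\Phi(\lambda^u,\lambda^s)$, where
\[
\Phi(s,t)=\min\big(s,\ s+\tfrac1\alpha(s-t),\ -t\big).
\]
We define $\ph=\Phi(a,b)$ by analogy, so that
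\begin{equation}\label{eqn:phi}
\ph\leq a,\qquad \ph\leq -b,\qquad \alpha\ph\leq\alpha a-(b-a)^+ .
\end{equation}
For $x\in W$ put $\hat x_j=(g^jx,Dg^j(T_xW))\in\GGG$.  The condition that replaces
effective hyperbolicity is
\begin{equation}\label{eqn:cond}
m_W\Big\{x\in W \;\Big|\; \llim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\ph(\hat x_j)>0\Big\}>0 .
\end{equation}

\begin{proposition}\label{prop:iterate}
Under the hypotheses of Theorem \ref{thm:B}, condition \eqref{eqn:cond} holds for $g=f^q$
whenever $q$ is large enough.
\end{proposition}

Let $\HHH$ be $d_u$-dimensional Hausdorff measure, and call a Borel set $Z\subset M$
\emph{$u$-null} if $\HHH(Z\cap W^u(x))=0$ for every $x\in M$.  Since $f$ is bi-Lipschitz,
its positive iterates all have the same unstable sets, and $f^{\pm1}$ take $u$-null sets
to $u$-null sets.

\begin{lemma}\label{lem:null}
An invariant probability measure is an SRB measure provided that
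\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} it has $d_u$ positive and $d_s$ negative exponents almost everywhere, and
\item\label{ii} it vanishes on every $u$-null set.
\end{enumerate}
\end{lemma}

These two statements are proved in \S\ref{sec:pf-iterate} and \S\ref{sec:pf-null}.  They
reduce Theorem \ref{thm:B} to the following criterion.

\begin{theorem}\label{thm:C}
Let $g$ be a $C^{1+\alpha}$ diffeomorphism of $M$ and $W\subset M$ an embedded $C^1$
submanifold of dimension $d_u$ satisfying \eqref{eqn:cond}.  Then $g$ has an invariant
probability measure with properties \ref{i} and \ref{ii}, supported in
$\bigcap_{m\geq1}\overline{\bigcup_{n\geq m}g^nW}$.
\end{theorem}

Indeed, if $g=f^q$ and $W\subset U$, then this measure is supported in $\Lambda$.  The
average of its images under $\Id,f,\dots,f^{q-1}$ is $f$-invariant, is supported in
$\Lambda$, and still has properties \ref{i} and \ref{ii}.  By Lemma \ref{lem:null} it is
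an SRB measure for $f$.  It remains to prove Theorem \ref{thm:C}.

\subsection{Estimates at hyperbolic times}

By \eqref{eqn:cond} there are $c,R>0$ and a compact set $X\subset W$ with $m_W(X)>0$ such
that
\begin{equation}\label{eqn:X}
\sum_{j=0}^{n-1}\ph(\hat x_j)\geq 2cn-R\quad\text{for all }x\in X\text{ and }n\geq0 .
\end{equation}
Replacing $W$ by an open neighborhood of $X$ in $W$, we may assume $m_W(W)<\infty$.  The
points for which $n$ is a \emph{hyperbolic time} form the set
\[
H_n=\Big\{x\in X\;\Big|\;\sum_{j=k}^{n-1}\ph(\hat x_j)\geq c(n-k)
\text{ for all }0\leq k\leq n\Big\}.
\]
Given $x\in X$, let $s_n=\sum_{j<n}(\ph(\hat x_j)-c)$.  The running maximum
$\max_{k\leq n}s_k$ starts at $0$ and is at least $cn-R$.  It increases only at times $n$
with $x\in H_n$, and then by at most $\max\ph$.  Counting these times and integrating over
$X$ gives
\begin{equation}\label{eqn:pliss}
\sum_{n=1}^N m_W(H_n)\geq\frac{cN-R}{\max\ph}\,m_W(X).
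\end{equation}

Write $|\gamma|$ for the length of a piecewise $C^1$ path.  Let $B_n(x,r)$ be the open ball
in $W$ for the length metric in which $\gamma\subset W$ has length $|g^n\gamma|$.  Put
$J_n(y)=|\det Dg^n|_{T_yW}|$.  Given $\eps>0$, let $Y_k$ be the closed set of points
$z\in M$ at which $Dg^{-k}(z)$ has $d_u$ singular values at most $e^{-\eps k}$ and $d_s$
singular values at least $e^{\eps k}$.  Our main estimate is the following, which is proved
in \S\ref{sec:pf-main}.

\begin{lemma}\label{lem:main}
There are $\eps,C_1>0$ and $r\in(0,1)$ with the following property.  If $x\in H_n$, then
$B_n(x,r)$ has compact closure in $W$, and every $y\in B_n(x,r)$ satisfies
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{back} $|g^kx-g^ky|\leq re^{-\eps(n-k)}$ for $0\leq k\leq n$;
\item\label{flat} $d_\GGG(\hat x_n,\hat y_n)\leq\frac14$;
\item\label{dist} $|\log J_n(x)-\log J_n(y)|\leq C_1$;
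\item\label{hyp} $g^ny\in Y_k$ for $1\leq k\leq n$.
\end{enumerate}
\end{lemma}

\subsection{Graphs over a fixed ball}

Cover $\GGG$ by finitely many open balls of radius $r/4$.  By \eqref{eqn:pliss}, the center
$(z_0,E_0)$ of one of them is such that the sets
$H_n'=\{x\in H_n\mid d_\GGG(\hat x_n,(z_0,E_0))<r/4\}$ satisfy
\begin{equation}\label{eqn:often}
\ulim_{N\to\infty}\frac1N\sum_{n=1}^N m_W(H_n')>0 .
\end{equation}
Let $\pi(z)=P_{E_0}(z-z_0)$, let $\Omega=\{v\in E_0\mid |v|<r/4\}$, and let $m_\Omega$ be
normalized Lebesgue measure on $\Omega$.  By the Arzel\`a--Ascoli theorem, the space
\[
\LLL=\{\psi\colon\Omega\to M\mid \psi\text{ is $2$-Lipschitz and }\pi\circ\psi=\Id\}
\]
is compact in the uniform metric.  For $k\geq1$ it has the closed subsets
\[
\LLL_k=\{\psi\in\LLL\mid \psi(\Omega)\subset Y_k\text{ and }
\diam g^{-k}\psi(\Omega)\leq 2re^{-\eps k}\}.
\]
A finite measure $\zeta$ on $\LLL$ projects to the measure
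$\Psi(\zeta)=\int\psi_*m_\Omega\,d\zeta(\psi)$ on $M$.  The map $\Psi$ preserves total mass
and is weak* continuous.  In \S\ref{sec:pf-graphs} we deduce the following from Lemma
\ref{lem:main}.

\begin{lemma}\label{lem:graphs}
There is $C_2>0$ such that for each $n\geq1$, some measure $\zeta_n$ carried by
$\LLL_1\cap\dots\cap\LLL_n$ satisfies
\[
m_W(H_n')\leq\zeta_n(\LLL)\leq m_W(W),\qquad \Psi(\zeta_n)\leq C_2\,g^n_*m_W .
\]
\end{lemma}

\subsection{Construction of the measure}

By \eqref{eqn:often} and weak* compactness, there is a sequence of values $N\to\infty$ along
which
\[
\frac1N\sum_{n=1}^N\zeta_n\to\zeta\neq0,\qquad \frac1N\sum_{n=1}^N g^n_*m_W\to\mu .
\]
The measure $\mu$ is $g$-invariant and is supported in the set named in Theorem \ref{thm:C}.
The measure $\nu=\Psi(\zeta)$ satisfies $0\neq\nu\leq C_2\mu$.

The open set $\LLL\setminus\LLL_k$ is $\zeta_n$-null for all $n\geq k$, and hence is
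$\zeta$-null.  So for $\zeta$-a.e.\ $\psi$, the disc $\psi(\Omega)$ lies in $Y=\bigcap_kY_k$
and in a single unstable set.  For such $\psi$ and any $u$-null set $Z$, the set
$\psi^{-1}(Z)=\pi(Z\cap\psi(\Omega))$ is $m_\Omega$-null, because $\pi$ is Lipschitz.  Thus
$\nu$ is carried by $Y$ and vanishes on $u$-null sets.

Choose a Borel version of $d\nu/d\mu$ and put
\[
\Gamma_0=\Big\{z\in Y\;\Big|\;\frac{d\nu}{d\mu}(z)>0\Big\},\qquad
\Gamma=\bigcup_{n\in\ZZ}g^n\Gamma_0 .
\]
Then $\mu(\Gamma_0)>0$ and $\mu|_{\Gamma_0}\ll\nu$.  We claim that the invariant probability
measure $\mu|_\Gamma/\mu(\Gamma)$ is the one we want.  By Oseledets' theorem, $\mu$-a.e.\ point
of $Y$ has $d_u$ exponents at least $\eps$ and $d_s$ exponents at most $-\eps$.  The same then
holds on $\Gamma$, which is \ref{i}.  If $Z$ is $u$-null, then so is $g^{-n}Z$, and therefore
$\mu(Z\cap g^n\Gamma_0)=\mu(g^{-n}Z\cap\Gamma_0)=0$ for every $n\in\ZZ$.  This is \ref{ii}, and
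Theorem \ref{thm:C} follows.\qed

\section{Proof of intermediate results}\label{sec:technical}

\subsection{Proof of Proposition \ref{prop:iterate}}\label{sec:pf-iterate}

We first compute in the original Riemannian metric.  Take $L>0$ with $\|Df^{\pm1}\|\leq e^L$,
and let $\kappa=1+\frac2\alpha$.  Using \ref{EH1} and then \ref{EH2}, choose $\chi>0$ and then
$\bar\theta\in(0,1)$ so that the following hold for a set of $x\in S\cap W$ of positive
$m_W$-measure:
\begin{itemize}
\item $T_xW\subset K^u(x)$, and the lower limit in \ref{EH1} exceeds $\chi$;
\item the \emph{bad} times, those $j$ with $\theta(f^jx)<\bar\theta$, have upper density less
than $\chi/(4\kappa L)$.
\end{itemize}
Fix such an $x$ and write $E_j=Df^j(T_xW)\subset K^u(f^jx)$.  Let $g=f^q$.  Given $k\geq1$, put
$m=(k+1)q$ and $I=[kq,m)$, and let $\beta_k$ be the number of bad times in $I$.  We claim that
\begin{equation}\label{eqn:block}
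a(\hat x_k)\geq\sum_{j\in I}\lambda^u(f^jx),\qquad
b(\hat x_k)\leq\sum_{j\in I}\lambda^s(f^jx)+2L\beta_k-\log\sin\bar\theta .
\end{equation}

The first bound holds because $E_j\subset K^u(f^jx)$.  For the second, note that the map
$T_{f^jx}M/E_j\to T_{f^{j+1}x}M/E_{j+1}$ induced by $Df$ has norm at most
$e^L\leq e^{\lambda^s(f^jx)+2L}$.  This is enough if all times in $I$ are bad.  Otherwise we use
it for the at most $\beta_k$ steps that precede the first time $t\in I$ that is not bad.  To treat
the remaining steps, let $F=Df^{t-m}(E^s(f^mx))$.  By \ref{H} we have
$Df^{j-t}(F)\subset K^s(f^jx)$ for $t\leq j\leq m$.  In particular, $F$ is a complement to $E_t$
making an angle at least $\bar\theta$ with it.  So every $v\in T_{f^tx}M$ is congruent modulo
$E_t$ to some $w\in F$ with $\|w\|\sin\bar\theta\leq\dist(v,E_t)$, and
\[
\dist(Df^{m-t}(v),E_m)\leq\|Df^{m-t}(w)\|
\leq\frac{\dist(v,E_t)}{\sin\bar\theta}\,\exp\sum_{j=t}^{m-1}\lambda^s(f^jx).
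\]
This proves \eqref{eqn:block}.

Passing to the Euclidean metric changes $a$ and $b$ by at most a constant that does not depend on
$q$.  The function $\Phi$ is a minimum of linear forms and hence is superadditive.  It is
non-decreasing in its first variable, non-increasing in its second, and satisfies
$\Phi(-\tau,\tau)=-\kappa\tau$ for $\tau\geq0$.  Therefore \eqref{eqn:block} gives
\[
\ph(\hat x_k)\geq\sum_{j\in I}\lambda(f^jx)-\kappa(2L\beta_k+C),
\]
with $C$ independent of $x$, $k$, and $q$.  Averaging over $k$, we see that the lower limit in
\eqref{eqn:cond} is at least $q\chi-\frac12q\chi-\kappa C$, which is positive for large $q$.\qed

\subsection{Proof of Lemma \ref{lem:null}}\label{sec:pf-null}

We use a standard density theorem \cite[Theorem 6.9]{Mat95} in the following form.  If $\tau$ is a
finite Borel measure on a Euclidean space, then the set
\[
Z(\tau)=\Big\{y\;\Big|\;\ulim_{t\to0}t^{-d_u}\tau(B(y,t))=\infty\Big\}
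\]
is $\HHH$-null, and the restriction of $\tau$ to its complement is absolutely continuous with
respect to $\HHH$.

Let $\mu$ satisfy \ref{i} and \ref{ii}.  Let $\xi$ be a partition of a set $Q$ as in Definition
\ref{def:SRB}, with conditional measures $\mu_V$ for $V\in\xi$.  Choose a Borel set $Q'\subset Q$ of
full measure on which $y\mapsto\mu_{\xi(y)}$ is Borel and both $\xi(y)$ and $W^u(y)$ are manifolds of
dimension $d_u$.  The Borel set $Z=\{y\in Q'\mid y\in Z(\mu_{\xi(y)})\}$ meets each $V\in\xi$ in an
$\HHH$-null set.  An unstable set contains only countably many elements of $\xi$ that meet $Q'$, since
these are disjoint and have positive leaf volume, and leaf volume is $\sigma$-finite.  So $Z$ is
$u$-null, and $\mu(Z)=0$.  It follows that $\mu_V(Z(\mu_V))=0$ for almost every $V$, and then
$\mu_V\ll\HHH|_V=m_V$.\qed

\subsection{Proof of Lemma \ref{lem:main}}\label{sec:pf-main}

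We begin with a single iterate.  Extend $Dg(x)$ to a linear map $D_x$ of $\RR^{2d+1}$ that vanishes on
$(T_xM)^\perp$.  The map $x\mapsto D_x$ is $\alpha$-H\"older.  Let $(x,E),(y,F)\in\GGG$, and let $v\in F$
be a unit vector.  Projecting $v$ onto $T_xM$ does not increase its distance from $E$, so
\[
\dist(D_yv,D_xE)\leq e^{b(x,E)}\dist(v,E)+\|D_x-D_y\| .
\]
Divide by $|D_yv|\geq e^{a(y,F)}$ and recall that $g^{-1}$ is Lipschitz.  We obtain
\begin{equation}\label{eqn:step}
\omega(D_xE,D_yF)\leq e^{b(x,E)-a(y,F)}\,\omega(E,F)+C_0|gx-gy|^\alpha ,
\end{equation}
where $C_0$ depends only on $g$.

Let $\eps=\alpha c/3$.  Choose $\rho\in(0,\frac12)$ so that $a$ and $b$ change by at most $\eps$ between
points of $\GGG$ at distance at most $\rho$.  Since $X$ is compact and $W$ is $C^1$, we can then choose
$r>0$ so that
\begin{itemize}
\item $r+C_0r^\alpha/(1-e^{-\eps})\leq\rho/4$;
\item for each $x\in X$ the ball $B_0(x,r)$ has compact closure in $W$, and its points $y$ satisfy
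$e^{2R}\omega(T_xW,T_yW)\leq\rho/4$.
\end{itemize}

Fix $x\in H_n$ and a path $\gamma\colon[0,1]\to W$ from $x$ to $y$ with $|g^n\gamma|<r$.  Assume for the
moment that
\begin{equation}\label{eqn:close}
\delta(z):=\max_{0\leq k\leq n}d_\GGG(\hat x_k,\hat z_k)\leq\rho\quad\text{for every point $z$ of }\gamma .
\end{equation}
Write $a_j,b_j,\ph_j$ for the values of $a,b,\ph$ at $\hat x_j$.  Let $\ell_k=|g^k\gamma|$, and let
$\omega_k$ be the gap between the planes of $\hat x_k$ and $\hat y_k$.  By \eqref{eqn:close} we have
$\ell_{k+1}\geq e^{a_k-\eps}\ell_k$ for $k<n$.  Since $a\geq\ph$ and $x\in H_n$, it follows that
\begin{equation}\label{eqn:length}
\ell_k< r\exp\sum_{j=k}^{n-1}(\eps-a_j)\leq re^{-\eps(n-k)}\qquad(0\leq k\leq n).
\end{equation}
In particular $y\in B_0(x,r)$.  Next, \eqref{eqn:step} gives
$\omega_{k+1}\leq e^{b_k-a_k+\eps}\omega_k+C_0\ell_{k+1}^\alpha$ for $k<n$, and so
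\begin{equation}\label{eqn:sum}
\omega_k\leq\omega_0\exp\sum_{j=0}^{k-1}(b_j-a_j+\eps)
+C_0\sum_{i=1}^k\ell_i^\alpha\exp\sum_{j=i}^{k-1}(b_j-a_j+\eps)
\end{equation}
for $0\leq k\leq n$.  Since $b-a\leq-2\ph$, the bound \eqref{eqn:X} shows that the first term is at most
$\omega_0e^{2R-\eps k}\leq\frac\rho4e^{-\eps k}$.  In the $i$th term of the sum, replace $b_j-a_j$ by its
positive part and extend the range of $j$ up to $n-1$.  By \eqref{eqn:length}, \eqref{eqn:phi}, and the
fact that $x\in H_n$, that term is at most
\[
r^\alpha\exp\sum_{j=i}^{n-1}\big((b_j-a_j)^+-\alpha a_j+2\eps\big)
\leq r^\alpha\exp\sum_{j=i}^{n-1}(2\eps-\alpha\ph_j)\leq r^\alpha e^{-\eps(n-i)} .
\]
This is the only place where the defect from domination is needed.  Summing the geometric series and using
our choice of $r$, we get
\begin{equation}\label{eqn:key}
d_\GGG(\hat x_k,\hat y_k)\leq\ell_k+\omega_k
\leq\frac\rho4\big(e^{-\eps k}+e^{-\eps(n-k)}\big)\leq\frac\rho2\qquad(0\leq k\leq n).
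\end{equation}

Now we remove the assumption \eqref{eqn:close}.  The function $\delta\circ\gamma$ is continuous and
vanishes at $0$.  If it first reached the value $\rho$ at time $t$, then \eqref{eqn:key} for the path
$\gamma|_{[0,t]}$ would give $\delta(\gamma(t))\leq\rho/2$, a contradiction.  So \eqref{eqn:close}, and with
it \eqref{eqn:length} and \eqref{eqn:key}, always holds.

It remains to read off the conclusions.  We have seen that $B_n(x,r)\subset B_0(x,r)$, which has compact
closure.  Statements \ref{back} and \ref{flat} follow from \eqref{eqn:length} and \eqref{eqn:key}.  The
function $(z,E)\mapsto\log|\det D_z|_E|$ is $\alpha$-H\"older on $\GGG$, and
$\sum_{k<n}d_\GGG(\hat x_k,\hat y_k)^\alpha$ is uniformly bounded by \eqref{eqn:key}.  This gives \ref{dist}.
Finally, \eqref{eqn:phi}, \eqref{eqn:close}, and the fact that $x\in H_n$ give
\[
\sum_{j=n-k}^{n-1}a(\hat y_j)\geq\eps k,\qquad \sum_{j=n-k}^{n-1}b(\hat y_j)\leq-\eps k .
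\]
Let $E=Dg^n(T_yW)$.  By the first inequality, $|Dg^{-k}(v)|\leq e^{-\eps k}|v|$ for $v\in E$.  By the second,
every $v\in T_{g^ny}M$ orthogonal to $E$ satisfies
\[
|Dg^{-k}(v)|\geq\dist(Dg^{-k}(v),Dg^{-k}(E))\geq e^{\eps k}\dist(v,E)=e^{\eps k}|v| .
\]
The min-max formula for singular values now yields \ref{hyp}.\qed

\subsection{Proof of Lemma \ref{lem:graphs}}\label{sec:pf-graphs}

Fix $n$ and put $h=\pi\circ g^n\colon W\to E_0$.  Let $x\in H_n'$, so that $h(x)\in\Omega$.  By Lemma
\ref{lem:main}\ref{flat}, every tangent plane $E$ of $g^nB_n(x,r)$ has $\omega(E,E_0)\leq\frac12$, and hence
$|P_{E_0}v|\geq\frac12|v|$ for $v\in E$.  Thus $h$ is a local diffeomorphism on $B_n(x,r)$, and
$|g^n\gamma|\leq2|h\gamma|$ for every path $\gamma$ in this ball.

We invert $h$ by the usual path-lifting argument.  The segment from $h(x)$ to a point $v\in\Omega$ has length
$\ell<r/2$.  Its lift starting at $x$ stays, for as long as it is defined, in the closed ball of radius
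$2\ell<r$ concentric with $B_n(x,r)$.  That closed ball is compact by Lemma \ref{lem:main}, so the whole segment
lifts.  Let $\sigma(v)$ be the endpoint of the lift.  Lifts under a local diffeomorphism depend continuously on
the path, so $\sigma\colon\Omega\to B_n(x,r)$ is a continuous right inverse of $h$.  It is therefore a $C^1$
diffeomorphism onto an open neighborhood of $x$.  The map $\psi=g^n\circ\sigma$ satisfies $\pi\circ\psi=\Id$ and
$\|D\psi\|\leq2$.  By Lemma \ref{lem:main}\ref{back} and \ref{hyp}, it belongs to $\LLL_1\cap\dots\cap\LLL_n$.

Let $\Sigma$ be the set of maps $\sigma$ obtained as $x$ ranges over $H_n'$.  Distinct elements of $\Sigma$ have
disjoint images.  Indeed, if $\sigma(v)=\sigma'(v')$, then applying $h$ gives $v=v'$.  The set where
$\sigma=\sigma'$ is then non-empty and closed.  It is also open, because $h$ is locally injective, and so it is
all of $\Omega$.  In particular $\Sigma$ is countable, and the measure
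\[
\zeta_n=\sum_{\sigma\in\Sigma}m_W(\sigma(\Omega))\,\delta_{g^n\circ\sigma}
\]
has mass between $m_W(H_n')$ and $m_W(W)$.

Finally, $\Jac\sigma=\Jac\psi/(J_n\circ\sigma)$ and $1\leq\Jac\psi\leq2^{d_u}$.  By Lemma
\ref{lem:main}\ref{dist}, the ratio of any two values of $\Jac\sigma$ is at most $C_2=2^{d_u}e^{2C_1}$.  Hence
\[
m_W(\sigma(\Omega))\,\sigma_*m_\Omega\leq C_2\,m_W|_{\sigma(\Omega)} .
\]
Summing over $\Sigma$ and applying $g^n_*$ gives $\Psi(\zeta_n)\leq C_2\,g^n_*m_W$.\qed

\end{document}
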